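\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{defn}{Definition}
\newtheorem{prpn}{Proposition}
\newtheorem{example}{Example}
\newcommand{\h}{\mathcal{H}}
\newcommand{\tp}{\mathcal{T}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\title{The Decoding Delay of High-rate Complex Orthogonal Designs with Linear Processing}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Complex orthogonal designs of rate $\frac12$ and decoding delay $2^{n/2+O(1)}$ for $n$ transmit antennas were constructed by Das and Rajan (2011). They proved that their delay is optimal among all designs with linear processing when $n=9$, and conjectured optimality among scaled designs for every $n$. The designs of Liang (IEEE Trans. Inform. Theory, 2003) have rate about $\frac12+\frac1n$ and delay $2^{n-O(\log n)}$, and Adams et al. (IEEE Trans. Inform. Theory, 2007 and 2010) found the minimal delay at that rate when linear processing is forbidden. In this paper, it is shown that every complex orthogonal design of rate $\frac12+\frac{\theta}{n}$, with arbitrary linear processing, has delay at least $2^{n/(2-\theta)-O(\log n)}$. This bound is tight up to a factor polynomial in $n$ both at rate $\frac12$ and at Liang's rate. Thus linear processing cannot improve the delay exponent of either family. The proof associates a completely positive semigroup with the design and shows that it produces more entropy than a design of small delay can hold. For even $n$, the minimal delay at Liang's rate is also determined exactly for designs with linear processing.
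\end{abstract}

\section{Introduction}
\label{sec1}
Orthogonal space-time block codes give full diversity and allow each real symbol to be decoded separately~\cite{TJC}. Square designs have very low rate when there are many antennas. Non-square designs achieve rate $\frac12$ or more, but all known families that do so have exponentially many rows. This paper asks how many rows are necessary.

\begin{defn}
A $[p,n,k]$ \textit{linear-processing complex orthogonal design} (LPCOD) is a $p\times n$ matrix $G$, whose entries are complex linear combinations of $k\ge1$ complex variables $x_0,\dots,x_{k-1}$ and their conjugates, such that
\[
G^\h G=(|x_0|^2+\dots+|x_{k-1}|^2)I_n .
\]
Its \textit{rate} is $R=k/p$ and its \textit{decoding delay} is $p$. It is a COD if each entry is $0$, $\pm x_i$ or $\pm x_i^*$. It is a \textit{scaled-COD} if the entries have this form apart from a factor $1/\sqrt2$ on some of the columns.
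\end{defn}

Throughout, $n\geq2$. Liang~\cite{Lia} showed that the largest rate of a COD with $n=2m-1$ or $n=2m$ columns is $\frac{m+1}{2m}$. We call this \textit{Liang's rate}. The delay of CODs at this rate is known.

\begin{theorem}[\cite{Lia,LFX,AKP,AKM}]
\label{known}
Let $n=2m-1$ or $2m$. The least delay of a COD of rate $\frac{m+1}{2m}$ is $2\binom{2m}{m-1}$ if $n\equiv2\pmod4$, and $\binom{2m}{m-1}$ otherwise.
\end{theorem}

This delay is $2^{n-O(\log n)}$. A much smaller delay is possible at rate $\frac12$. Let $\nu(n)$ be the least order of a square real orthogonal design in $n$ variables. It takes the values $1,2,4,4,8,8,8,8$ for $n=1,\dots,8$ and satisfies $\nu(n+8)=16\nu(n)$, so that
\begin{equation}
\label{nu}
2^{n/2-1}\le\nu(n)\le2^{(n+1)/2}.
\end{equation}
Tarokh et al.~\cite{TJC} gave rate-$\frac12$ designs of delay $2\nu(n)$. Das and Rajan~\cite{DR} constructed rate-$\frac12$ scaled-CODs $RH_n$ of delay $\nu(n)$ and conjectured that no scaled-COD of this rate has smaller delay. For $n=9$ they proved minimality among all LPCODs of rate $\frac12$.

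The known exponential lower bounds rest on the combinatorics of entries that contain a single variable. Besides Theorem~\ref{known}, they cover CODs that avoid certain $2\times2$ submatrices~\cite{LK} and the balanced CODs of rate $\frac12$~\cite{ADK,LLK,GLK}. For general LPCODs, Wang and Xia~\cite{WaX} proved that $R\le\frac34$ when $n\geq3$. The delay bound of \cite{DR} comes from the Hopf--Stiefel condition~\cite{Sha}, which imposes no restriction at rate $\frac12$ once $p\ge2n$. We know of no published bound that excludes rate-$\frac12$ LPCODs of delay $O(n)$.

In this paper, we prove one inequality that holds for every LPCOD. Put
\begin{equation}
\label{theta}
\theta=n\Bigl(R-\frac12\Bigr),\qquad
d=\frac{n}{2-\theta}=\Bigl(\frac12+\frac2n-R\Bigr)^{-1}.
\end{equation}
We show that $0<d\leq n$ and that
\[
p\ \ge\ \frac{2^{d}}{(d+2)^{c}}
\]
for an absolute constant $c$. At rate $\frac12$ we have $d=n/2$, and at Liang's rate we have $d>n-1$. The inequality therefore determines the minimal delay at both rates up to a factor polynomial in $n$; see Table~\ref{tab}. In particular, the conjecture of Das and Rajan holds up to such a factor, even in the class of all LPCODs.

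\begin{table}[h]
\caption{Upper and lower bounds on the minimal decoding delay of LPCODs}
\label{tab}
\centering
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{l||l|l}
Rate at least & Known construction & Lower bound of this paper\\ \hline\hline
$\frac12$ & $\nu(n)=2^{n/2+O(1)}$ & $2^{n/2-O(\log n)}$\\ \hline
$\frac12+\frac\theta n$, fixed $0<\theta<1$ & $2^{n-O(\log n)}$ & $2^{n/(2-\theta)-O(\log n)}$\\ \hline
Liang's rate, $n$ odd & $2^{n-O(\log n)}$ & $2^{n-O(\log n)}$\\ \hline
Liang's rate, $n$ even & value in Theorem~\ref{known} & the same value\\ \hline
\end{tabular}
\end{table}

The method draws on two other subjects. Lower bounds on the entropy increments of a random walk are a standard tool on groups and graphs~\cite{EK,BDKY}, and the function $x\ln\frac{1+x}{1-x}$ that we use appears in the sharp bounds of \cite{GMM}. We use the quantum analogue, the entropy production of a completely positive semigroup~\cite{Spo}. Lower bounds on the dimension of approximately anticommuting matrices arise in the study of XOR games~\cite{Slo,OV}. The argument of \cite{OV} extracts exact qubits from the approximate relations and loses a power in the exponent. Our argument never replaces the approximate relations by exact ones, and it retains the sharp exponent.

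Section~\ref{sec2} proves the main result, Theorem~\ref{main}. Section~\ref{sec3} applies it at rate $\frac12$ and removes the polynomial loss under a nonsingularity condition. Section~\ref{sec4} treats Liang's rate, and Section~\ref{sec5} discusses what remains open. One technical estimate is proved in the Appendix.

\section{A Rate-delay Inequality for Designs with Linear Processing}
\label{sec2}
The proof has three steps.\\
STEP 1: A trace identity shows that high rate forces approximate anticommutation (Subsection~\ref{step1}).\\
STEP 2: The design defines a semigroup, under which a certain correlation decays slowly (Subsection~\ref{step2}).\\
STEP 3: As long as this correlation persists, entropy increases quickly (Subsection~\ref{step3}).

\subsection{Mathematical Preliminaries}
For a matrix $Y$, we write $\overline Y$, $Y^\tp$ and $Y^\h$ for its conjugate, transpose and conjugate transpose. We use the inner product $\ip{Y}{Y'}=\tr Y^\h Y'$ and the Frobenius norm $\norm{Y}$. The notation $Y\le Y'$ means that $Y'-Y$ is positive semidefinite, and $[Y,Y']=YY'-Y'Y$.

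A \textit{state} is a matrix $\rho\ge0$ of trace one. Its entropy $-\tr\rho\ln\rho$ is at most the logarithm of the dimension of the underlying space. For a matrix $\rho$ on a tensor product, the \textit{first marginal} $\sigma$ is defined by $\tr\sigma Y=\tr\rho(Y\otimes I)$ for all $Y$. The \textit{second marginal} is defined in the same way using $I\otimes Y$.

Fix a $[p,n,k]$ LPCOD $G$, and in this section put
\[
N=2k,\qquad m=n/2,\qquad\text{so that } N/p=2R .
\]
Let $\xi\in\mathbb R^N$ list the real and imaginary parts of the variables. The $j$-th column of $G$ is $\sqrt2\,T_j\xi$ for some complex $p\times N$ matrix $T_j$. Put $S_j=\overline{T_j}$ and $X_{ij}=T_i^\h T_j$. Orthogonality says that $2\xi^\tp X_{ij}\xi=\delta_{ij}\xi^\tp\xi$ for all real $\xi$. Since $X_{ij}^\tp=S_j^\h S_i$, this is equivalent to
\begin{equation}
\label{rel}
T_i^\h T_j+S_j^\h S_i=\delta_{ij}I\qquad(1\le i,j\le n).
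\end{equation}
In particular, each $T_j$ has operator norm at most $1$ and $\norm{T_j}^2=N/2$. Define
\[
D=\sum_jT_j^\h T_j,\qquad P=\sum_jT_jT_j^\h .
\]
Then $0\le D\le nI$, $0\le P\le nI$, $\tr D=\tr P=mN$, and $\sum_jS_j^\h S_j=\overline D=nI-D$.

For operators $L_1,\dots,L_n$ on a finite-dimensional Hilbert space, put $\Lambda=\sum_j(L_j^\h L_j+L_jL_j^\h)$ and
\begin{equation}
\label{lind}
\cL(Y)=\sum_j\bigl(L_jYL_j^\h+L_j^\h YL_j\bigr)-\tfrac12(\Lambda Y+Y\Lambda),\qquad \cQ_t=\exp(t\cL).
\end{equation}
Expanding the commutators gives
\begin{equation}
\label{dirichlet}
-\ip{Y}{\cL Y'}=\tfrac12\sum_j\Bigl(\ip{[L_j,Y]}{[L_j,Y']}+\ip{[L_j^\h,Y]}{[L_j^\h,Y']}\Bigr).
\end{equation}
Thus $-\cL$ is positive semidefinite, and $\cQ_t$ is a self-adjoint contraction for the Frobenius norm when $t\geq0$. We also need the following standard fact.

\begin{prpn}[\cite{Lin,Choi}]
\label{cp}
For $t\geq0$, the map $\cQ_t$ preserves traces and adjoints and is completely positive. In particular, $\sum_{a,b}\cQ_t(f_af_b^\h)\otimes f_af_b^\h\ge0$ for every orthonormal family $(f_a)$.
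\end{prpn}

\subsection{STEP 1: High rate forces approximate anticommutation}
\label{step1}
Define
\[
E_{ij}=T_iS_j^\h+T_jS_i^\h,\qquad \cE=\sum_{i,j}\norm{E_{ij}}^2,\qquad
v=\Bigl(\frac{\norm{D-mI}^2+\norm{P-nR\,I}^2}{N}\Bigr)^{1/2}.
\]

\begin{lemma}
\label{trace}
We have $\cE+2Nv^2=nN(1-\theta)$. In particular, $\theta\le1$ and $0<d\le n$.
\end{lemma}
\begin{IEEEproof}
By \eqref{rel}, $S_i^\h S_j=\delta_{ij}I-X_{ji}$. Also $\sum_{i,j}\tr X_{ij}X_{ji}=\tr P^2$. Hence
\[
\tfrac12\cE=\sum_{i,j}\tr\bigl(X_{ii}S_j^\h S_j\bigr)+\sum_{i,j}\tr\bigl(X_{ij}S_i^\h S_j\bigr)
=\tr D(nI-D)+\tr D-\tr P^2 .
\]
The mean eigenvalues of $D$ and $P$ are $m$ and $nR$ respectively. Therefore
\[
\tr D(nI-D)=Nm^2-\norm{D-mI}^2,\qquad \tr P^2=Nm\,nR+\norm{P-nR\,I}^2 .
\]
It follows that $\frac12\cE+Nv^2=Nm(m+1-nR)=Nm(1-\theta)$.
\end{IEEEproof}

\begin{example}
Take a rate-1 real orthogonal design and pair its variables into complex ones. Then $N=p$, $\theta=0$, and the matrices $\sqrt2\,T_j$ form a real Hurwitz--Radon family. Here $v=0$ and $E_{ij}=\delta_{ij}I$, so $\cE=nN$. Lemma~\ref{trace} says that no LPCOD of rate at least $\frac12$ has a larger value of $\cE/N$ than this one.
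\end{example}

We shall use the following decay rate $\kappa$ and time parameter $\lambda$:
\begin{equation}
\label{kappa}
\kappa_0=1-\frac\theta2=\frac{n}{2d},\qquad \kappa=\kappa_0-\frac{v^2}{2n},\qquad \lambda=e^{-\kappa t}.
\end{equation}
Lemma~\ref{trace} gives $v^2\le n\kappa_0$ and
\begin{equation}
\label{kappabounds}
\kappa_0\ge\frac12,\qquad \kappa\ge\frac{\kappa_0}2,\qquad \frac{nN+\cE}{2nN}=\kappa_0-\frac{v^2}n\le\kappa .
\end{equation}

\subsection{STEP 2: A slowly decaying correlation}
\label{step2}
Let $W,W'$ be two copies of $\C^N$, let $U,U'$ be two copies of $\C^p$, and let $V=W\oplus U\oplus U'\oplus W'$. Define operators $L_j$ and $\Phi_j$ on $V$ by their nonzero blocks:
\[
L_j:\quad W\xrightarrow{\;T_j\;}U,\quad U'\xrightarrow{\;S_j^\h\;}W';\qquad\qquad
\Phi_j:\quad W\xrightarrow{\;S_j\;}U',\quad U\xrightarrow{\;-T_j^\h\;}W'.
\]
Let $\cQ_t$ be the semigroup \eqref{lind} of these $L_j$. With $(f_a)$ the standard basis of $W$, put
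\begin{equation}
\label{rho}
\rho=\rho(t)=\frac1N\sum_{a,b}\cQ_t(f_af_b^\h)\otimes f_af_b^\h .
\end{equation}
By Proposition~\ref{cp} this is a state, and $\rho(0)$ has rank one. The map $\cL$ preserves the block-diagonal operators supported on $W\oplus U$. Hence $\rho=\rho_0\oplus\rho_1$, where $\rho_0$ acts on $W\otimes W$ and $\rho_1$ acts on $U\otimes W$. The correlation that we follow is
\[
\gamma=\tr\rho_0\Gamma_0^\h\Gamma_0+\tr\rho_1\Gamma_1^\h\Gamma_1,\qquad\text{where}\quad
\Gamma_0=\sum_lT_l\otimes S_l,\quad \Gamma_1=\sum_lT_l^\h\otimes T_l .
\]

\begin{lemma}
\label{decay}
For all $t\ge0$, we have $\gamma\ge2Rm^2\lambda^2-n$.
\end{lemma}
\begin{IEEEproof}
By \eqref{rel}, the only possibly nonzero block of $[L_j,\Phi_l]$ is $\delta_{jl}I:W\to W'$. The only possibly nonzero block of $[L_j^\h,\Phi_l]$ is $-E_{jl}^\h:U\to U'$. Thus \eqref{dirichlet} gives
\[
\sum_l\norm{\Phi_l}^2=nN,\qquad -\sum_l\ip{\Phi_l}{\cL\Phi_l}=\tfrac12(nN+\cE).
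\]
Expand the $\Phi_l$ in eigenvectors of $\cL$. Convexity of the exponential and \eqref{kappabounds} give
\begin{equation}
\label{jensen1}
\sum_l\ip{\Phi_l}{\cQ_t\Phi_l}\ge nN\lambda .
\end{equation}

Next we show that the two blocks of $\Phi_l$ contribute equally. Let $\hat S_l$ be the operator on $V$ whose only block is $S_l:W\to U'$. Let $J$ exchange $W$ with $W'$ and $U$ with $U'$, and put $\tau(Y)=JY^\tp J$. This is a linear isometric involution which reverses products, commutes with adjoints and fixes each $L_j$. It therefore commutes with $\cQ_t$. Moreover $\Phi_l=\hat S_l-\tau(\hat S_l)$, so $\tau(\Phi_l)=-\Phi_l$. Consequently $\ip{\Phi_l}{\cQ_t\Phi_l}=2\ip{\hat S_l}{\cQ_t\Phi_l}$, and \eqref{jensen1} becomes
\begin{equation}
\label{half}
\sum_l\ip{\cQ_t\hat S_l}{\Phi_l}\ge mN\lambda .
\end{equation}

Now form $Y=\sum_{a,b}\cQ_t(f_af_b^\h)\otimes f_af_b^\h\ge0$, where $(f_a)$ is this time the standard basis of $W\oplus U'$. Split $Y$ into blocks according to the second tensor factor. Then $Y_{WW}=N\rho$ and $\tr Y_{U'U'}=p$. Let $\Psi=\sum_l\Phi_l\otimes T_l:V\otimes W\to V\otimes U'$. Since $(T_l)_{ba}=(S_l^\h)_{ab}$, we have
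\[
\tr(\Psi Y_{WU'})=\sum_l\tr\bigl(\Phi_l\,\cQ_t(\hat S_l^\h)\bigr)=\sum_l\ip{\cQ_t\hat S_l}{\Phi_l}.
\]
As $Y\geq0$, the Cauchy--Schwarz inequality gives $|\tr\Psi Y_{WU'}|^2\le\tr(\Psi Y_{WW}\Psi^\h)\,\tr Y_{U'U'}$. By \eqref{half},
\[
\tr\rho\,\Psi^\h\Psi\ge\frac{(mN\lambda)^2}{Np}=2Rm^2\lambda^2 .
\]
On $U\otimes W$ the map $\Psi$ is $-\Gamma_1$, and on $W\otimes W$ it is $B=\sum_lS_l\otimes T_l$. By \eqref{rel},
\[
\Gamma_0^\h\Gamma_0=D\otimes I-\sum_{j,l}X_{jl}\otimes X_{lj},\qquad
B^\h B=I\otimes D-\sum_{j,l}X_{jl}\otimes X_{lj}.
\]
Hence $\Gamma_0^\h\Gamma_0\ge B^\h B-nI$, and so $\gamma\ge\tr\rho\,\Psi^\h\Psi-n$.
\end{IEEEproof}

\subsection{STEP 3: Growth of entropy}
\label{step3}
Put $K_j=T_j\otimes I:W\otimes W\to U\otimes W$. The state $\rho$ evolves on $(W\oplus U)\otimes W$ under the generator \eqref{lind} with $K_j$ in place of $L_j$.

At a fixed time $t$, choose orthonormal eigenbases of $\rho_0$ and $\rho_1$, with eigenvalues $(a_\alpha)$ and $(b_\beta)$ respectively. Write the $K_j$ in these bases, and define
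\[
w_{\alpha\beta}=(a_\alpha+b_\beta)\sum_j|(K_j)_{\beta\alpha}|^2,\qquad
r_{\alpha\beta}=\frac{b_\beta-a_\alpha}{a_\alpha+b_\beta},\qquad
M=\sum_{\alpha,\beta}w_{\alpha\beta},\qquad F=\sum_{\alpha,\beta}w_{\alpha\beta}r_{\alpha\beta}^2 .
\]
Pairs with $a_\alpha=b_\beta=0$ are omitted. Note that $M=\tr\rho_0(D\otimes I)+\tr\rho_1(P\otimes I)$. Let
\[
g(y)=\sqrt y\,\ln\frac{1+\sqrt y}{1-\sqrt y}=2\sum_{i\ge1}\frac{y^i}{2i-1}\qquad(0\le y\le1),
\]
with $g(1)=\infty$. The function $g$ is nonnegative and convex, $g(0)=0$, and $0\le g'(y)\le2/(1-y)$ for $y<1$.

\begin{lemma}
\label{entropy}
If $\mu>0$ and $M\le\mu$ at all times, then $\displaystyle\int_0^\infty\mu\,g(F/\mu)\,dt\le\ln\bigl(N(N+p)\bigr)$.
\end{lemma}
\begin{IEEEproof}
For $\eta>0$, the positive definite matrix $\rho+\eta I$ satisfies the same evolution equation as $\rho$. By \eqref{dirichlet},
\[
-\frac{d}{dt}\tr(\rho+\eta I)\ln(\rho+\eta I)=\sum_{j,\alpha,\beta}|(K_j)_{\beta\alpha}|^2(b_\beta-a_\alpha)\ln\frac{b_\beta+\eta}{a_\alpha+\eta}.
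\]
As $\eta\downarrow0$, the right side increases to $\sum w_{\alpha\beta}\,g(r_{\alpha\beta}^2)$. By monotone convergence, the integral of this sum over $[0,t]$ is the entropy of $\rho(t)$, which is at most $\ln(N(N+p))$. Apply Jensen's inequality with the weights $w_{\alpha\beta}/\mu$, placing the remaining weight $1-M/\mu$ at $0$. This gives $\sum w_{\alpha\beta}\,g(r_{\alpha\beta}^2)\ge\mu\,g(F/\mu)$.
\end{IEEEproof}

It remains to show that $M$ is at most about $m$ and that $F$ is at least about $m\lambda^2$. The errors come from the deviations $D_0=D-mI$ and $P_0=P-mI$. Put
\begin{equation}
\label{sdef}
s=\Bigl(\frac{\norm{D_0}^2+\norm{P_0}^2}{N}\Bigr)^{1/2}=\Bigl(v^2+\frac{\theta^2}{2R}\Bigr)^{1/2},\qquad
\varepsilon=1+|\theta|+\frac{s^{3/2}}{\sqrt n}.
\end{equation}
These two quantities do not depend on $t$. We also put
\[
q=\tr\rho_0\Gamma_0^\h(I\otimes\overline{P_0})\Gamma_0+\tr\rho_1\Gamma_1^\h(I\otimes P_0)\Gamma_1,\qquad
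\zeta=\frac\gamma m-m\lambda^2 .
\]
The next lemma is trivial when $D=mI$ and $P=mI$, since then $M=m$ and $q=0$. The general case is proved in the Appendix.

\begin{lemma}
\label{fluct}
Suppose that $R\ge\frac14$. Then, at all times, $M\le m+\varepsilon$ and
\[
\frac q{m^2}\le1+|\zeta|+2s\lambda\sqrt{1-\lambda^2}+\frac{15s^{3/2}}{\sqrt n}.
\]
\end{lemma}

\begin{lemma}
\label{fisher}
Suppose that $R\ge\frac14$. Then, at all times, $F\ge m\lambda^2-15\varepsilon-2s\lambda\sqrt{1-\lambda^2}$.
\end{lemma}
\begin{IEEEproof}
Let $Z_j=\sum_lT_l\otimes X_{lj}:W\otimes W\to U\otimes W$. The definition of $X_{lj}$ and relation \eqref{rel} give two expressions for it:
\[
Z_j=\Gamma_1^\h(I\otimes T_j)=K_j-(I\otimes S_j^\h)\Gamma_0 .
\]
The first expression gives
\[
\sum_jK_jZ_j^\h=\Gamma_1^\h\Gamma_1,\qquad \sum_jZ_jZ_j^\h=\Gamma_1^\h(I\otimes P)\Gamma_1 .
\]
The second gives
\[
\sum_jZ_j^\h K_j=D\otimes I-\Gamma_0^\h\Gamma_0,\qquad
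\sum_jZ_j^\h Z_j=D\otimes I-2\Gamma_0^\h\Gamma_0+\Gamma_0^\h(I\otimes\overline P)\Gamma_0 .
\]
Since $D\le nI$, it follows that
\begin{align}
\sum_j\ip{Z_j}{\rho_1K_j-K_j\rho_0}&\ge\gamma-n,\label{num}\\
\sum_j\bigl(\tr\rho_0Z_j^\h Z_j+\tr\rho_1Z_jZ_j^\h\bigr)&\le m\gamma+q+n .\label{den}
\end{align}
For complex numbers $u,z$ and for $a,b\geq0$ with $a+b>0$, completing the square gives
\[
|u|^2\frac{(b-a)^2}{a+b}\ge2\,\mathrm{Re}\bigl(\overline z\,u\bigr)(b-a)-|z|^2(a+b).
\]
Apply this with $u=(K_j)_{\beta\alpha}$, $z=(Z_j)_{\beta\alpha}/m$, $a=a_\alpha$ and $b=b_\beta$, and sum over $j,\alpha,\beta$. By \eqref{num} and \eqref{den},
\[
F\ge\frac{2(\gamma-n)}m-\frac{m\gamma+q+n}{m^2}\ge m\lambda^2+\zeta-6-\frac q{m^2}.
\]
Since $2Rm=m+\theta$, Lemma~\ref{decay} gives $\zeta\ge\theta\lambda^2-2$. Hence $\zeta-|\zeta|\ge-2|\theta|-4$. The claim now follows from Lemma~\ref{fluct}.
\end{IEEEproof}

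We can now prove the main result.

\begin{theorem}
\label{main}
There is an absolute constant $c$ such that every $[p,n,k]$ LPCOD satisfies
\[
p\ge\frac{2^d}{(d+2)^c},\qquad\text{where}\quad d=\Bigl(\frac12+\frac2n-\frac kp\Bigr)^{-1}\in(0,n].
\]
\end{theorem}
\begin{IEEEproof}
The range of $d$ is given by Lemma~\ref{trace}. If $d<4$, the bound holds for any $c\ge4$. Assume that $d\ge4$. Then $R=\frac12+\frac2n-\frac1d\ge\frac14$, so Lemmas~\ref{fluct} and \ref{fisher} apply.

Take $\mu=m+\varepsilon$. By Lemma~\ref{fisher},
\[
\frac F\mu\ge\lambda^2-\frac{16\varepsilon+2s\lambda\sqrt{1-\lambda^2}}m .
\]
The convex function $g$ lies above its tangent at $\lambda^2$. For $t>0$ we therefore have
\[
\mu\,g(F/\mu)\ge m\,g(F/\mu)\ge m\,g(\lambda^2)-\frac{32\varepsilon}{1-\lambda^2}-\frac{4s\lambda}{\sqrt{1-\lambda^2}} .
\]
The integrand in Lemma~\ref{entropy} is nonnegative. We may thus restrict it to the times at which $\frac1d\le\lambda\le1-\frac1d$, and substitute $dt=-d\lambda/(\kappa\lambda)$. Also $\theta\le1$ and $n\geq2$ give $N\le2p$, so $N(N+p)\le6p^2$. Hence
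\[
\kappa\ln(6p^2)\ge\int_{1/d}^{1-1/d}\Bigl(m\ln\frac{1+\lambda}{1-\lambda}-\frac{32\varepsilon}{\lambda(1-\lambda^2)}-\frac{4s}{\sqrt{1-\lambda^2}}\Bigr)d\lambda .
\]
The integral of $\ln\frac{1+\lambda}{1-\lambda}$ over $[0,1]$ is $2\ln2$, and the two omitted intervals contribute at most $\frac2d(1+\ln2d)$ to it. Over the displayed range, the integrals of $1/(\lambda(1-\lambda^2))$ and $1/\sqrt{1-\lambda^2}$ are at most $2\ln d$ and $\pi/2$ respectively. Using $n/d=2\kappa_0$ and $\kappa\ge\kappa_0/2$, we obtain
\begin{equation}
\label{final}
\ln(6p^2)\ge\frac{n\ln2}{\kappa}-4(1+\ln2d)-128\,\frac{\varepsilon}{\kappa_0}\ln d-4\pi\,\frac s{\kappa_0}.
\end{equation}

Put $\omega=v/\kappa_0$. By \eqref{kappa},
\[
\frac n\kappa\ge\frac n{\kappa_0}+\frac{v^2}{2\kappa_0^2}=2d+\frac{\omega^2}2 .
\]
Since $\theta\le1$, we have $1\le2\kappa_0$ and $|\theta|\le2\kappa_0$. By \eqref{sdef}, $s\le v+\sqrt2\,|\theta|$. Therefore
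\[
\frac s{\kappa_0}\le\omega+3,\qquad \frac\varepsilon{\kappa_0}\le4+\frac{(\omega+3)^{3/2}}{\sqrt{2d}} .
\]
As $(\ln d)/\sqrt d$ is bounded for $d\geq4$, inequality \eqref{final} yields an absolute constant $c_1$ with
\[
\ln(6p^2)\ge2d\ln2-c_1\ln d+\Bigl(\frac{\ln2}2\,\omega^2-c_1(\omega+3)^{3/2}\Bigr).
\]
The last bracket is bounded below by an absolute constant for $\omega\ge0$. This proves the theorem.
\end{IEEEproof}

\subsection{Summary of the trade-off}
Since $d\le n$, and $d$ increases with the rate, Theorem~\ref{main} has the following form.

\begin{cor}
\label{cor}
For every real $\theta\le1$, an LPCOD for $n$ antennas with rate at least $\frac12+\frac\theta n$ has delay at least $2^{n/(2-\theta)}/(n+2)^c$.
\end{cor}

Solving Theorem~\ref{main} for $d$ instead gives, uniformly in $n$ as $p\to\infty$,
\[
R\le\frac12+\frac2n-\frac1{\log_2p+O(\log\log p)} .
\]
Thus the delay is exponential in $n$ whenever the rate is at least $\frac12-O(\frac1n)$. Moreover, for every fixed $\theta>0$, reaching rate $\frac12+\frac\theta n$ costs exponentially more delay than $\nu(n)$.

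\section{Delay-minimality at Rate $\frac12$}
\label{sec3}

\begin{theorem}
\label{ratehalf}
The least delay $p_{\min}(n)$ of an LPCOD for $n$ antennas with rate at least $\frac12$ satisfies
\[
\frac{\nu(n)}{\sqrt2\,(n+2)^c}\le p_{\min}(n)\le\nu(n).
\]
In particular, $\log_2p_{\min}(n)=n/2+O(\log n)$.
\end{theorem}
\begin{IEEEproof}
The lower bound follows from Corollary~\ref{cor} with $\theta=0$ and from \eqref{nu}. The upper bound is the construction of Das and Rajan~\cite{DR}.
\end{IEEEproof}

For a natural class of designs, a separate algebraic argument removes the polynomial loss for every $n$. Call a rate-$\frac12$ LPCOD \textit{nonsingular} if the $p\times p$ matrix $\sum_jh_jT_j$ is invertible for some $h\in\C^n$. For $n\geq9$, the last column of $RH_n$ lists nonzero multiples of all the variables and all their conjugates, each once. Hence $RH_n$ is nonsingular.

\begin{theorem}
\label{nonsing}
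A nonsingular rate-$\frac12$ LPCOD has delay $p\ge2^{n/2-1}\ge\nu(n)/(2\sqrt2)$. If $8$ divides $n$, then $p\ge\nu(n)$.
\end{theorem}
\begin{IEEEproof}
The polynomial $\det\sum_jh_jT_j$ is nonzero at almost every unit vector $h$. Multiplying $G$ on the right by a suitable unitary matrix, we may assume that $T_1$ and $T_2$ are invertible. Put $Y=T_2^\h T_1=-S_1^\h S_2$. For $j\ge3$, put $A_j=T_1^{-1}T_j$ and $B_j=S_2^{-1}S_j$. For $j,l\ge3$, the cases $(2,j)$ and $(l,1)$ of \eqref{rel} give
\[
S_j^\h=-YA_jS_2^{-1},\qquad T_l^\h=YB_lT_1^{-1}.
\]
The case $(l,j)$ then becomes $[B_l,A_j]=\delta_{lj}Y^{-1}$.

We claim that the products $A_{j_1}\cdots A_{j_r}$ with $j\le j_1<\dots<j_r\le n$, including the empty product, are linearly independent for each $3\le j\le n+1$. We use downward induction on $j$, the case $j=n+1$ being trivial. A linear relation has the form $C+A_jC'=0$, where $C$ and $C'$ are combinations of such products of $A_{j+1},\dots,A_n$. Taking the commutator with $B_j$ gives $Y^{-1}C'=0$. So $C'=C=0$, and all coefficients vanish by the induction hypothesis.

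The case $j=3$ gives $2^{n-2}\le p^2$. The remaining assertions follow from \eqref{nu} and from $\nu(n)=2^{n/2-1}$ when $8$ divides $n$.
\end{IEEEproof}

\section{Delay-minimality at Liang's Rate}
\label{sec4}

\begin{theorem}
\label{liang}
An LPCOD for $n$ antennas whose rate is at least Liang's rate has delay at least $2^{n-1}/(n+2)^c$. If $n$ is even, its delay is a multiple of the value in Theorem~\ref{known}. That value is therefore the minimal delay among all such LPCODs.
\end{theorem}
\begin{IEEEproof}
Here $\theta\ge\frac n{n+1}$, so $d\ge\frac{n(n+1)}{n+2}>n-1$. Theorem~\ref{main} gives the first claim.

Let $n=2m$. Then $\theta\geq1$, so Lemma~\ref{trace} gives $\theta=1$, $D=mI$ and $E_{jl}=0$ for all $j,l$. Using \eqref{rel} and $T_jS_l^\h=-T_lS_j^\h$, we find
\begin{equation}
\label{quad}
X_{ij}X_{rl}=\delta_{rl}X_{ij}+T_i^\h T_lS_j^\h S_r=\delta_{rl}X_{ij}+\delta_{jr}X_{il}-X_{il}X_{rj}.
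\end{equation}
Taking adjoints and renaming the indices gives $X_{rl}X_{ij}=\delta_{rl}X_{ij}+\delta_{il}X_{rj}-X_{il}X_{rj}$. Subtracting, we obtain
\[
[X_{ij},X_{rl}]=\delta_{jr}X_{il}-\delta_{il}X_{rj}.
\]
So the $X_{ij}$ define a representation of $\mathfrak{gl}_n(\C)$ on $\C^N$. It is completely reducible because $X_{ij}^\h=X_{ji}$.

By \eqref{quad}, $X_{ii}^2=X_{ii}$, and we have $\sum_iX_{ii}=mI$. Every weight is therefore a $0$--$1$ vector with $m$ ones, and every irreducible summand is the exterior power $\wedge^m\C^n$. If there are $\ell$ summands, then
\[
N=\ell\binom{2m}m,\qquad p=\frac{m}{m+1}N=\ell\binom{2m}{m-1}.
\]

Finally, $X_{ij}^\tp=\delta_{ij}I-X_{ij}$, so $\mathfrak{sl}_n(\C)$ preserves the standard symmetric bilinear form on $\C^N$. By Schur's lemma, this form is the tensor product of the wedge pairing on $\wedge^m\C^{2m}$ and a nondegenerate bilinear form on $\C^\ell$. If $m$ is odd, the wedge pairing is alternating. The form on $\C^\ell$ is then also alternating, so $\ell$ is even.
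\end{IEEEproof}

\section{Discussion}
\label{sec5}
Theorem~\ref{main} determines the exponential growth rate of the minimal delay of LPCODs at the two rates for which the standard families were built. The delay is $2^{n/2}$ at rate $\frac12$ and $2^n$ at Liang's rate, up to factors polynomial in $n$.

The results have three limitations. First, they do not prove that $p_{\min}(n)$ equals $\nu(n)$ exactly. The constant $c$ has not been optimized, and Theorem~\ref{main} is informative only for large $n$, whereas Theorem~\ref{nonsing} and the even case of Theorem~\ref{liang} are useful for small $n$ as well. Second, we do not know whether the exponent $1/(2-\theta)$ is sharp for any $\theta$ other than $0$ and $1$. Third, at a fixed rate below $\frac12$ the parameter $d$ stays bounded, so our inequality does not decide whether the delay must be exponential there.

\appendices
\section{Proof of Lemma~\ref{fluct}}
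Since $R\ge\frac14$, we have $p\le2N$. The operator norms of $D_0$ and $P_0$ are at most $m$, so $s^2\le3m^2$ and $s\le n$. Also
\begin{equation}
\label{traces}
\tr D_0=0,\qquad \frac{\tr P_0}N=\frac\theta{2R}\le1 .
\end{equation}

\subsection{The marginals are nearly uniform}
Let $I_W$ and $I_U$ be the projections of $V$ onto $W$ and $U$. Regard $D$ and $D_0$ as acting on $W$, and $P$ and $P_0$ as acting on $U$. Then $\cL(I_W)=P-D=-\cL(I_U)$.

The first marginal of $\rho$ is $\sigma=\cQ_t(I_W)/N=\sigma_0\oplus\sigma_1$. Since $\cQ_t$ is positive and fixes $I_W+I_U$, we have $0\le\sigma\le I/N$. Put
\[
\pi_0=\tfrac12(1+e^{-nt}),\qquad \pi_1=1-\pi_0,\qquad \Delta=N\sigma-\pi_0I_W-\pi_1I_U .
\]
Then $\Delta(0)=0$ and $\frac{d}{dt}\Delta=\cL\Delta+e^{-nt}(P_0-D_0)$. Because $\cQ_t$ is a contraction,
\[
\norm{\Delta}\le\int_0^te^{-nu}\norm{P_0-D_0}\,du\le\frac{s\sqrt N}n .
\]
By \eqref{traces} and the Cauchy--Schwarz inequality,
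\[
M=m+\tr\sigma(D_0+P_0)\le m+1+\frac{s^2}n\le m+\varepsilon .
\]
This is the first assertion of the lemma.

By \eqref{rho} and the self-adjointness of $\cQ_t$, the second marginal of $\rho_0$ is $\sigma_0^\tp$. Since $\cQ_t$ preserves traces, the second marginal of $\rho_1$ is $I/N-\sigma_0^\tp$. Hence either marginal $\sigma'$ of $\rho_i$ satisfies
\begin{equation}
\label{marg}
0\le\sigma'\le\frac IN,\qquad \Bigl\lVert\sigma'-\frac{\pi_i}NI\Bigr\rVert\le\frac s{n\sqrt N}.
\end{equation}

\subsection{The estimate for $q$}
Write $\Gamma_i=\sum_lA_{il}\otimes B_{il}$, where $(A_{0l},B_{0l})=(T_l,S_l)$ and $(A_{1l},B_{1l})=(T_l^\h,T_l)$. For $i=0$ and $i=1$ respectively,
\[
\sum_lA_{il}A_{il}^\h=P,\ D;\qquad \sum_lB_{il}B_{il}^\h=\overline P,\ P;\qquad \sum_lB_{il}^\h B_{il}=\overline D,\ D .
\]
Define two families of matrices $y=(y_{il})$ and $z=(z_{il})$ by
\[
y_{il}=(I\otimes B_{il})\rho_i^{1/2},\qquad z_{il}=\frac1m(A_{il}^\h\otimes I)\Gamma_i\rho_i^{1/2}.
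\]
Inner products of such families are summed over $i$ and $l$. Let $H$ multiply the members with $i=0$ on the left by $I\otimes\overline{P_0}$, and those with $i=1$ by $I\otimes P_0$. Directly from the definitions,
\begin{equation}
\label{yz}
\ip yz=\gamma/m,\qquad \ip{Hy}{z}=q/m .
\end{equation}

Each $B_{il}$ has operator norm at most $1$, so $\norm{\sum_lB_{il}^\h YB_{il}}\le n\norm Y$ for every $Y$. Applying \eqref{marg} to the second marginals and using \eqref{traces}, we get
\begin{equation}
\label{ybounds}
\norm y^2\le m+\frac{2s^2}n,\qquad
\norm{Hy}^2\le\frac{2\tr P_0^2P}N\le2ns^2,\qquad
\ip{Hy}y\le\frac{\tr P_0P}N+2s^2\le m+3s^2 .
\end{equation}

To bound $\norm z$, put $\Pi_0=P_0$ and $\Pi_1=D_0$. Then
\[
\norm z^2=\frac\gamma m+\frac1{m^2}\sum_i\ip{\Gamma_i\rho_i^{1/2}}{(\Pi_i\otimes I)\Gamma_i\rho_i^{1/2}} .
\]
Use $\sum_lB_{il}B_{il}^\h\le nI$, then \eqref{marg} for the first marginals, and then $\sum_lA_{il}A_{il}^\h\le nI$. This gives
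\[
\norm{(\Pi_i\otimes I)\Gamma_i\rho_i^{1/2}}^2\le n\sum_l\norm{(\Pi_iA_{il}\otimes I)\rho_i^{1/2}}^2\le\frac{n^2\norm{\Pi_i}^2}N .
\]
The right sides sum to $n^2s^2$. Each $\Gamma_i$ has operator norm at most $n$, so $\gamma\le n^2$. The Cauchy--Schwarz inequality now gives $\norm z^2\le\gamma/m+4s$.

Combine this with \eqref{yz}, \eqref{ybounds} and $\gamma/m=m\lambda^2+\zeta$. We obtain
\[
\norm{z-\lambda^2y}^2\le(1-2\lambda^2)\frac\gamma m+m\lambda^4+4s+\frac{2s^2}n\le m\lambda^2(1-\lambda^2)+|\zeta|+6s .
\]
Therefore
\[
\frac qm=\lambda^2\ip{Hy}y+\ip{Hy}{z-\lambda^2y}\le m+3s^2+s\sqrt{2n}\Bigl(\sqrt m\,\lambda\sqrt{1-\lambda^2}+\sqrt{|\zeta|}+\sqrt{6s}\Bigr).
\]
Divide by $m=n/2$ and use $2\sqrt2\,s\sqrt{|\zeta|/n}\le|\zeta|+2s^2/n$. The result is
\[
\frac q{m^2}\le1+|\zeta|+2s\lambda\sqrt{1-\lambda^2}+\frac{8s^2}n+\frac{4\sqrt3\,s^{3/2}}{\sqrt n}.
\]
Since $s\le n$, the last two terms sum to at most $15s^{3/2}/\sqrt n$. This completes the proof.

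\end{document}
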